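\documentclass[10pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{propo}[theor]{Proposition}

\newenvironment{pf}{{\it Proof.}}{\hfill $\square$\\}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title{\bf Short Proofs of the Feres--Zeghib Theorems\\
on Leafwise Holomorphic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The maximum principle forces a holomorphic function on a closed
connected complex manifold to be constant. Feres and Zeghib showed
that the leafwise version of this statement holds for generic flat
projective bundles over a compact Riemann surface and for all
foliations of codimension one, although it fails in general. We give
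short direct proofs. For projective bundles, one matrix of least rank
replaces the theory of proximal elements. In codimension one, a finite
cover by flow boxes replaces the structure theory of foliations.
\end{abstract}

\section{Introduction and Statement of Results}

Let $(M,\F)$ be a compact connected foliated space whose leaves are
complex manifolds. A {\em leafwise holomorphic} function will always
mean a continuous function $f:M\to\C$ that is holomorphic on each
leaf. Following Feres and Zeghib \cite{fz}, we call $\F$
{\em holomorphically plain} if every such function is constant on
every leaf.

Three statements of \cite{fz} carry the name of theorem. Two of them
assert that a class of foliations is holomorphically plain, and our
purpose is to give simpler proofs of both, in full generality. The
third is an example, which we include for completeness. No result of
\cite{fz} is used.

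The two proofs have the same plan. Let $C$ be the union of the leaves
on which $f$ is constant. By the maximum principle, $f$ is constant on
a leaf $L$ as soon as $f(\overline{L}\cap C)$ is finite
(Lemma \ref{max}). We then check this finiteness directly.

\subsection{Projective Foliated Bundles}

Let $S$ be a compact connected complex manifold with universal cover
$\tilde S$ and fundamental group $\Gamma$. A homomorphism
$\rho:\Gamma\to GL(n,\C)$ defines
$$M_\rho=(\tilde S\times\C P^{n-1})/\Gamma,$$
with the foliation $\F_\rho$ whose leaves are the images of the sets
$\tilde S\times\{x\}$. If we identify $\C P^{n-1}$ with one fiber of
$M_\rho\to S$, each leaf meets this fiber in a $\Gamma$-orbit.

The first theorem is the genericity theorem of \cite{fz}, with the
generic set made explicit.

\begin{theor}\label{generic}
Let $S$ be a compact Riemann surface of genus $g\geq 2$. Let $U$ be
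the set of $\rho\in\Hom(\Gamma,GL(n,\C))$ such that conjugation by
$\rho(\Gamma)$ preserves no nonzero proper complex subspace of
$\mathfrak{sl}(n,\C)$. Then $U$ is Zariski open and dense, and
$\F_\rho$ is holomorphically plain for every $\rho\in U$.
\end{theor}

The main step holds over any base $S$.

\begin{propo}\label{dense}
If the image of $\rho$ in $PGL(n,\C)$ is Zariski dense, then some
point of $M_\rho$ lies in the closure of every leaf, and every
leafwise holomorphic function on $M_\rho$ is constant.
\end{propo}

The proof in \cite{fz} separates two cases. Precompact images are
treated by the theory of Riemannian foliations \cite{molino}, and the
others by results on proximal elements \cite{margulis} and a study of
actions of convergence type. Openness is taken from \cite{burger}. We
need none of these and make no such distinction. Apart from basic
facts on Lie groups and algebraic groups, we quote one result, which
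\cite{fz} also uses and which serves only to justify the word
``dense'':
\begin{quote}
{\em If $\Gamma$ is the fundamental group of a closed orientable
surface of genus $g\geq2$, the variety $\Hom(\Gamma,GL(n,\C))$ is
irreducible} \cite{rapin}.
\end{quote}

Avoiding proximal elements has a second advantage, since over $\C$
they need not exist. For $m\geq2$ the group
$SL(m,\mathbb{H})\subset SL(2m,\C)$ is Zariski dense and unbounded.
But its elements commute with a quaternionic structure, so none has a
unique, simple eigenvalue of largest modulus. Dense subgroups of it
escape the two cases above, and Proposition \ref{dense} covers them.

Taking a limit of least rank in a linear semigroup is a standard device
in the study of products of random matrices; see \cite{gm}. Far more
general results on minimal sets in projective space are due to Benoist
and Quint \cite{bq}. We claim no novelty for the dynamical assertion
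of Proposition \ref{dense}.

\subsection{Codimension One}

Here $M$ is a compact manifold and $\F$ is a continuous foliation of
real codimension one. No transverse smoothness or orientability is
assumed, and $M$ may have a boundary made of leaves.

\begin{theor}\label{cod1}
If $\F$ has codimension one, then it is holomorphically plain.
\end{theor}

For compact Levi-flat CR manifolds this was proved earlier by Inaba
\cite{inaba}. We have not been able to consult his proof, so our
comparison is with \cite{fz}. The argument there rests on Haefliger's
theorem that the union of the compact leaves is closed
\cite{haefliger}, on the structure of the complement of that union,
and on the finiteness of the number of exceptional minimal sets. (On
the status of the last fact for foliations that are only continuous,
see the introduction of \cite{ffp}.) We replace all three by the
following statement, which involves no complex analysis.

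\begin{propo}\label{finite}
Let $\F$ have codimension one, let $C\subset M$ be a closed union of
leaves, and let $f:C\to\C$ be continuous and constant on each leaf
of $C$. Then $f(\overline{L}\cap C)$ is finite for every leaf $L$
of $\F$.
\end{propo}

The idea behind it, that a thin gap between two leaves can be followed
from one flow box to the next, is the one underlying Dippolito's
description of open saturated sets \cite{dippolito}. We do not need
that description. Recording the values of $f$ at the ends of the gaps
is enough, and the only tool required is a Lebesgue number.

\subsection{The Example}

\begin{theor}\label{example}
Over every compact Riemann surface of genus at least two there is a
compact real analytic foliated bundle carrying a real analytic
leafwise holomorphic function that is not leafwise constant.
\end{theor}

The construction is that of \cite{fz}, up to a minor change in the
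fiber. We only write it with matrices, so that the invariance of the
function needs no calculation.

\section{Proofs}

\subsection{The Maximum Principle}

The next lemma is the finite case of a lemma of \cite{fz}, proved
there by the open mapping theorem. In this case a polynomial suffices.

\begin{lem}\label{max}
Let $f$ be leafwise holomorphic, let $C$ be the union of the leaves on
which $f$ is constant, and let $Y$ be a nonempty compact union of
leaves. If $f(Y\cap C)$ is finite, then $Y\subset C$.
\end{lem}
\begin{pf}
Choose a nonconstant polynomial $q$ that vanishes on $f(Y\cap C)$, and
let $x$ be a point where $|q\circ f|$ attains its maximum over $Y$. By
the maximum principle, $q\circ f$ is constant on the leaf of $x$. So
$f$ takes finitely many values on this leaf and is constant there.
Thus $x\in C$ and $q(f(x))=0$. It follows that $q\circ f=0$ on $Y$.
Hence $f(Y)$ is finite and $f$ is constant on each leaf of $Y$.
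\end{pf}

\subsection{Proposition \ref{dense}}

Put $V=\C^n$. Closures are taken in the usual topology unless the
Zariski topology is named.

\begin{lem}\label{rank}
Let $T\subset\End(V)$ be closed, Zariski dense, and stable under
products and under multiplication by complex scalars. Then there is a
subspace $W\neq0$ of $V$ such that $W\subset Tv$ for every $v\neq0$.
\end{lem}
\begin{pf}
Let $a$ be a nonzero element of $T$ of least rank. Put $W=aV$, and let
$R\subset\End(W)$ be the closure of $\{at|_W:t\in T\}$. Then $R$ is
stable under products and scalars. It is Zariski dense, because
$t\mapsto at|_W$ maps $\End(V)$ linearly onto $\End(W)$.

If $s\in R$, then $sa$ belongs to $T$ and has the same rank as $s$. By
the choice of $a$, either $s=0$ or $s$ is invertible. So the image $K$
of $R\setminus\{0\}$ in the projective space of $\End(W)$, which is
compact, is a subsemigroup of $PGL(W)$. A compact subsemigroup of a
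topological group is a subgroup, since the inverse of each element is
a limit of its positive powers. Thus $K$ is a compact Zariski dense
subgroup of $PGL(W)$.

We claim that $K$ is transitive on the lines of $W$, and may assume
$\dim W\geq2$. By compactness, $K\subset PU(W)$ for some Hermitian
inner product. Its Lie algebra $\mathfrak{k}\subset\mathfrak{su}(W)$
is nonzero because $K$ is infinite. The subspace
$\mathfrak{k}\oplus i\mathfrak{k}$ of $\mathfrak{sl}(W)$ is invariant
under $K$, hence under $PGL(W)$. As $\mathfrak{sl}(W)$ is simple, this
subspace is all of it. So $\mathfrak{k}=\mathfrak{su}(W)$ and
$K=PU(W)$, which proves the claim. Therefore $Rw=W$ for every nonzero
$w\in W$.

Given $v\neq0$, Zariski density provides $t\in T$ with $atv\neq0$.
Since $Ra\subset T$, we get $W=R\,atv\subset Tv$.
\end{pf}

To prove the proposition, apply the lemma to the closure $T$ of
$\{\lambda\rho(\gamma):\lambda\in\C,\ \gamma\in\Gamma\}$, and fix a
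nonzero $w\in W$. For any $v\neq0$, the vector $w$ is a limit of
vectors $\lambda_k\rho(\gamma_k)v$. So $p=[w]$ lies in the closure of
every $\Gamma$-orbit in $\C P^{n-1}$, hence in the closure of every
leaf.

If $f$ is leafwise holomorphic, then by continuity $f=f(p)$ on each
leaf where $f$ is constant. Lemma \ref{max} with $Y=M_\rho$ shows that
every leaf is of this kind. \hfill$\square$

\subsection{Theorem \ref{generic}}

The case $n=1$ is trivial, so let $n\geq2$.

Let $\rho\in U$, and let $H$ be the Zariski closure of its image in
$PGL(n,\C)$. The Lie algebra of $H$ is a $\rho(\Gamma)$-invariant
subspace of $\mathfrak{sl}(n,\C)$. So either $H$ is finite and all
leaves are compact, or $H=PGL(n,\C)$ and Proposition \ref{dense}
applies. Either way $\F_\rho$ is holomorphically plain.

For $0<k<n^2-1$, the pairs $(\rho,Z)$ in which $Z$ is an invariant
$k$-dimensional subspace of $\mathfrak{sl}(n,\C)$ form a Zariski
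closed set. Its projection to $\Hom(\Gamma,GL(n,\C))$ is Zariski
closed because Grassmannians are projective. Hence $U$ is Zariski
open.

By irreducibility \cite{rapin}, it remains to see that $U$ is not
empty. Let $d$ be the diagonal matrix of the first $n$ primes. Let
$u=I+J$, where all entries of $J$ equal $1$, so that
$u^{-1}=I-J/(n+1)$. In the presentation
$\Gamma=\langle a_i,b_i\mid\prod[a_i,b_i]\rangle$, send $a_1$ to $d$,
$a_2$ to $u$, and the other generators to $I$. The primes are
multiplicatively independent, so the powers of $d$ are Zariski dense
in the diagonal group. The Lie algebra of the Zariski closure of
$\rho(\Gamma)$ therefore contains all diagonal matrices. It also
contains $uE_{11}u^{-1}$, which has no zero entry. Being stable under
brackets with diagonal matrices, it contains every matrix unit
$E_{ij}$. Thus $\rho(\Gamma)$ is Zariski dense in $GL(n,\C)$, and
$\rho\in U$. \hfill$\square$

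\subsection{Proposition \ref{finite}}

A {\em box} is a foliated chart $B\cong D\times I$, where $D$ is an
open ball and $I$ is an interval. A {\em gap} of $B$ is a component
$G=D\times J$ of $B\setminus C$. Its {\em ends} are the plaques
$D\times\{t\}$ with $t$ in the boundary of $J$ relative to $I$. There
are at most two, and they lie in $C$. Let $e(G)$ be the set of values
of $f$ on the ends of $G$; it has at most two elements.

Call $G$ {\em inner} if it has two ends, and {\em outer} otherwise. For
an outer gap, $J$ is an initial or a final segment of $I$, so a box has
at most two outer gaps.

If $B$ lies in a box $B^*\cong D^*\times I^*$, each gap $G$ of $B$
lies in a gap $G^*$ of $B^*$, and
\begin{equation}\label{ends}
e(G)\subset e(G^*),\quad\text{with equality if $G$ is inner.}
\end{equation}
Indeed, the map $I\to I^*$ induced on plaques is continuous and locally
injective, hence strictly monotone. So distinct ends of $G$ lie in
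distinct ends of $G^*$.

Using a Lebesgue number, cover $M$ by boxes $B_1,\dots,B_N$ so small
that any two which meet, $B_i$ and $B_j$, lie in a common box $B_{ij}$.
Let $P$ be the union of the sets $e(G^*)$, over all such pairs and all
gaps $G^*$ of $B_{ij}$ that contain an outer gap of $B_i$ or of $B_j$.
Each pair contributes at most four gaps, so $P$ is finite.

For $y\in M\setminus C$, choose a gap $G$ of some $B_i$ that contains
$y$, and put
$$E(y)=P\cup e(G).$$
This does not depend on the choice. For if $y$ also lies in a gap $G'$
of $B_j$, then $G$ and $G'$ lie in the same gap $G^*$ of $B_{ij}$, and
we can apply (\ref{ends}). If both are inner, then
$e(G)=e(G^*)=e(G')$. If one is outer, then
$e(G)\cup e(G')\subset e(G^*)\subset P$. Since gaps are open, the
finite set $E(y)$ is a locally constant function of
$y\in M\setminus C$.

Now let $L$ be a leaf. If $L\subset C$, then $f(\overline{L})$ is a
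point. Otherwise $L$ is a connected subset of $M\setminus C$, so $E(y)$
is one and the same finite set $E$ for all $y\in L$. Take
$x\in\overline{L}\cap C$ and write $x=(z,t)$ in some $B_i$. Choose
points $(z_k,t_k)$ of $L\cap B_i$ tending to $x$. As $x\in C$, the gap
containing $(z_k,t_k)$ has an end $D\times\{s_k\}$ with $s_k$ between
$t_k$ and $t$, possibly equal to $t$. Then $f(z,s_k)\in E$ and
$s_k\to t$, whence $f(x)\in E$. \hfill$\square$

\subsection{Theorem \ref{cod1}}

Let $f$ be leafwise holomorphic and let $C$ be the union of the leaves
on which it is constant. By the identity theorem, a plaque lies in $C$
exactly when $f$ is constant on that plaque. Since $f$ is continuous,
$C$ is closed. For any leaf $L$, the set $f(\overline{L}\cap C)$ is
finite by Proposition \ref{finite}. Lemma \ref{max} with
$Y=\overline{L}$ then gives $L\subset C$. \hfill$\square$

\subsection{Theorem \ref{example}}

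Write the surface as $\D/\Gamma$, where $\D$ is the unit disc and
$\Gamma\subset PSU(1,1)$. Consider the pairs $(A,t)$ with
$$A=\begin{pmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{pmatrix}
\neq0,\qquad t\in\R,\qquad \det A=t^2.$$
Let $X$ be the set of these pairs modulo
$(A,t)\sim(\lambda A,|\lambda|t)$, $\lambda\in\R\setminus\{0\}$. Since
$|\alpha|^2=|\beta|^2+t^2$, we have $\alpha\neq0$, and the coordinates
$(\alpha/\bar\alpha,\ \beta/\alpha,\ t/|\alpha|)$ identify $X$ with the
real analytic manifold $S^1\times S^2$. The group $PSU(1,1)$ acts
analytically on $X$ by $h[A,t]=[Ah^{-1},t]$. Define
$$F(z,[A,t])=A(z)=\frac{\alpha z+\beta}{\bar\beta z+\bar\alpha},
\qquad z\in\D.$$
The denominator does not vanish, because $|\beta z|<|\alpha|$. So $F$
is real analytic on $\D\times X$ and holomorphic in $z$. Since
$(Ah^{-1})(hz)=A(z)$, it descends to the compact foliated bundle
$(\D\times X)/\Gamma$. On the leaves with $t\neq0$ the matrix $A$ is
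invertible, so the function is not constant there. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{burger} N. A'Campo and M. Burger. {\em R\'eseaux
arithm\'etiques et commensurateur d'apr\`es G. A. Margulis},
Invent. Math. {\bf 116} (1994), 1--25.
\bibitem{bq} Y. Benoist and J.-F. Quint. {\em Random walks on
projective spaces}, Compositio Math. {\bf 150} (2014), 1579--1606.
\bibitem{dippolito} P. R. Dippolito. {\em Codimension one foliations
of closed manifolds}, Ann. of Math. {\bf 107} (1978), 403--453.
\bibitem{ffp} S. Fenley, R. Feres and K. Parwani. {\em Harmonic
functions on $\R$-covered foliations and group actions on the circle},
arXiv:0712.2193.
\bibitem{fz} R. Feres and A. Zeghib. {\em Leafwise holomorphic
functions}, arXiv:math/0109065 (2001).
\bibitem{gm} I. Ya. Gol'dsheid and G. A. Margulis. {\em Lyapunov
indices of a product of random matrices}, Russian Math. Surveys
{\bf 44}:5 (1989), 11--71.
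\bibitem{haefliger} A. Haefliger. {\em Vari\'et\'es feuillet\'ees},
Ann. Scuola Norm. Sup. Pisa {\bf 16} (1962), 367--397.
\bibitem{inaba} T. Inaba. {\em On the nonexistence of CR functions on
Levi-flat CR manifolds}, Collect. Math. {\bf 43} (1992), 83--88.
\bibitem{margulis} G. A. Margulis. Discrete Subgroups of Semisimple
Lie Groups, Springer, 1991.
\bibitem{molino} P. Molino. Riemannian Foliations, Birkh\"auser, 1988.
\bibitem{rapin} A. S. Rapinchuk, V. V. Benyash-Krivetz and
V. I. Chernousov. {\em Representation varieties of the fundamental
groups of compact orientable surfaces}, Israel J. Math. {\bf 93}
(1996), 29--71.
\end{thebibliography}
\end{document}
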